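# Universal thresholds for clustering and fixation in the one-dimensional voter model with confidence threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the voter model on ℤ in which only compatible opinions can be copied. We prove that there is an absolute constant ε₀ > 0 such that the system fluctuates and clusters, at the diffusive rate, whenever each opinion is incompatible with at most a fraction ε₀ of the population. It fixates whenever each opinion is compatible with at most 29% of the population. This locates the transition for every vertex-transitive opinion graph to within a bounded number of standard deviations of the opinion distance. For the d-dimensional hypercube the transition is at threshold d/2 + O(√d); fluctuation was previously known only from threshold d − 1 on. We also show that the fluctuation criterion of Lanchier and Scarlatos characterizes the systems that fluctuate for all initial densities, and that fluctuation always implies clustering.

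## 1. Introduction

Let V be a finite set of opinions with a reflexive, symmetric relation ∼, called *compatibility*. Each site x ∈ ℤ holds an opinion η_t(x) ∈ V. Each site looks at each of its two neighbours at rate one, and copies that neighbour if their opinions are compatible. The initial opinions are i.i.d. with a law ρ that is not a point mass. We call ρ *positive* if it has full support.

In the model of Lanchier and Scarlatos [LS1], V is the vertex set of a connected *opinion graph* Γ, and a ∼ b means dist(a,b) ≤ τ for a *confidence threshold* τ.

The system *fluctuates* if almost surely every site changes opinion infinitely often. It *fixates* if almost surely every site changes opinion finitely often. It *clusters* if P(η_t(x) = η_t(y)) → 1 for all x, y. Put

$$\mu(t)=P(\eta_t(0)\ne\eta_t(1)),\qquad \kappa(a)=\rho(\{b: b\sim a\}).$$

### Previous results

Consider the condition

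**(P)** V has a partition into nonempty sets V₁, V₂ such that a ∼ b for all a ∈ V₁ and b ∈ V₂.

The following results are proved in [LS1].

- For positive ρ, the system fluctuates if (P) holds. It clusters under the stronger assumption that τ is at least the radius of Γ.
- If the diameter of Γ exceeds 2τ, the system fixates for some positive ρ.
- For uniform ρ, it fixates if the sum of ⌈dist(a,b)/τ⌉ − 2 over pairs a ≠ b is positive. A sharper criterion holds for distance-regular graphs.

For the hypercube {0,1}^d with uniform ρ, these results give fluctuation for τ ≥ d − 1. They give fixation for τ ≤ (1/2 − σ)d, with σ > 0 fixed and d large.

Paths are treated in [LS2]. The later papers [HL] and [BGHK] concern finite populations. To my knowledge, fluctuation on ℤ has not been proved in any case where (P) fails. Under (P), the process 1{η_t(x) ∈ V₁} is an ordinary voter model, and the known proofs rely on this.

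### New results

**Theorem 1.** There are absolute constants ε₀, δ, C₀ > 0 such that the following hold for every V, ∼ and ρ.

(a) If κ(a) ≥ 1 − ε₀ for all a ∈ V, the system fluctuates and clusters. Moreover, for some c(ρ) > 0,
$$c(\rho)\,t^{-1/2}\le\mu(t)\le C_0\,t^{-1/2}\qquad(t\ge1).$$

(b) If κ(a) ≤ 0.29 for all a ∈ V, the system fixates, and μ(t) ≥ δ for all t.

**Theorem 2.**

(a) For every V, ∼ and ρ, either the system fixates, or it both fluctuates and clusters. It fixates if and only if lim μ(t) > 0.

(b) If (P) holds, the system fluctuates and clusters for every positive ρ.

(c) If (P) fails, the set of positive ρ for which the system fixates is nonempty and open.

**Corollary 3.** Let Γ be vertex-transitive and ρ uniform. Let m and s be the mean and standard deviation of the distance Δ between two independent uniform vertices. The system fixates if τ ≤ m − 2s. It fluctuates and clusters if τ ≥ m + s/√ε₀.

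*Proof.* Here κ(a) = P(Δ ≤ τ) for every a. In the first case this is at most 1/5, by Cantelli's inequality. In the second it is at least 1 − ε₀, by Chebyshev's inequality. ∎

The corollary gives the following windows. The system fixates below each window and clusters above it.

| Opinion graph | Window for τ |
|---|---|
| Hypercube {0,1}^d | d/2 + O(√d) |
| Hamming graph {1,…,q}^d | (1 − 1/q)d + O(√(d/q)) |
| Rankings of n items, joined by adjacent transpositions | n(n − 1)/4 + O(n^{3/2}) |

The two theorems also show that both behaviours can occur for the same Γ and τ. On the hypercube with τ ≤ d − 2, two adjacent vertices are both incompatible with the antipode of either one. They would have to lie in the same part of a partition as in (P), so (P) fails. Hence for d/2 + √(d/ε₀) ≤ τ ≤ d − 2, the system clusters for ρ near uniform and fixates on another nonempty open set of densities.

Theorem 1(a) is the main result, and its proof occupies Sections 5 and 6. Throughout, C and c denote positive absolute constants that may change from line to line.

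## 2. Walls and free paths

We use the standard graphical construction. Each ordered pair of neighbours carries an independent rate-one Poisson process of *arrows* x → y. At such an arrow, y copies x if their opinions are compatible. We call the arrow an *update* if it changes the opinion of y.

An *evolution on an interval I* starts at some time from some configuration on I and uses only the arrows with both ends in I. We write η^I for the evolution on I started at time 0 from the restriction of η₀. The *data in I* are the initial opinions in I and the arrows with both ends in I. Disjoint intervals have independent data. Up to any finite time, the edges without arrows cut ℤ into finite intervals, so all evolutions are well defined.

When y copies x, even if their opinions were equal, y also inherits the *ancestor* of x. Initially each site is its own ancestor. The ancestor map is nondecreasing, so the descendants of an interval form an interval.

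Copying across an edge has the same rate in both directions. Hence, on a finite interval, the number of sites with a given opinion is a bounded martingale. In particular, an evolution on a finite interval almost surely has finitely many updates. The same symmetry and translation invariance show that η_t(0) has law ρ for all t.

A *wall* is an edge whose endpoints disagree. It is *active* if the two opinions are compatible, and *frozen* otherwise. This particle description follows [BG, LS1].

Just before an update at y, at least one of the two edges at y is an active wall. Just after it, at most one of them is a wall. So an update increases neither the number of walls nor the number of active walls. Let α(t) be the probability that a given edge is an active wall at time t. By translation invariance, μ and α are nonincreasing, and

$$\begin{aligned}
E[\text{total decrease in the number of walls due to updates at }0\text{ after }t]&=\mu(t)-\mu(\infty),\\
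E[\text{total decrease in the number of active walls due to updates at }0\text{ after }t]&\le\alpha(t).
\end{aligned}\tag{1}$$

A *free path* is a path on the edges of ℤ that follows every arrow: if it sits at {x,y} when an arrow x → y occurs, it jumps to the other edge at y. Free paths are coalescing simple random walks, and they do not depend on the opinions. Let ξ_t be the set of positions at time t of the free paths started from all edges at time 0.

**Lemma 4.**

(a) In any evolution on I started at time s, every active wall lies on a free path that started at time s and has stayed inside I.

(b) For every edge e, every t ≥ 1 and every integer g ≥ 1,
$$P(e\in\xi_t)\le Ct^{-1/2},$$
$$P(e\in\xi_t\text{ and the next point of }\xi_t\text{ is within distance }g)\le Cg^2t^{-3/2}.$$

In particular, α(t) ≤ Ct^{−1/2}.

*Proof.* (a) An arrow across an active wall removes the wall from that edge. It also moves the free path there to the only other edge whose status can change. Any other arrow changes no opinion and moves no path that sits on an active wall. The claim follows by induction over the arrows.

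(b) These estimates are classical. The gaps of ξ_t correspond bijectively to the sites whose two adjacent free paths have not met. The distance S_t between two such paths is a simple random walk, with rate 2 in each direction, started at 1 and absorbed at 0. By translation invariance, the two probabilities equal P(S_t > 0) and P(0 < S_t ≤ g).

Let p_t be the kernel of the walk without absorption. By reflection, these probabilities are p_t(0) + p_t(1) and p_t(0) + p_t(1) − p_t(g) − p_t(g+1). Fourier inversion gives p_t(0) ≤ Ct^{−1/2} and 0 ≤ p_t(0) − p_t(j) ≤ Cj²t^{−3/2}. ∎

## 3. Proof of Theorem 2

**Part (a).** Suppose μ(∞) = 0. Then the system clusters, by a union bound over edges. Suppose that, with positive probability, site 0 eventually keeps an opinion a. By ergodicity, almost surely some site does so. Clustering then gives P(η_t(0) = a) → 1, which contradicts ρ(a) < 1. So the system fluctuates.

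Suppose μ(∞) > 0. An update at an endpoint of a frozen wall decreases the number of walls. By (1), a given edge is a frozen wall at all times from t on with probability at least
$$\mu(t)-\alpha(t)-2(\mu(t)-\mu(\infty)).$$
This is positive for large t. By ergodicity, such edges then occur on both sides of every site. Between two of them, the process after time t is an evolution on a finite interval, so it has finitely many updates. The system fixates.

**Part (b).** Fluctuation is proved in [LS1], and clustering follows from (a).

**Part (c).** We show that new opinions can be added one at a time without destroying fixation.

**Lemma 5.** Suppose the system fixates for a law ρ with support S. Let S′ ⊇ S, and suppose every opinion in S′ is incompatible with some opinion in S. Then the system fixates for every law ρ′ on S′ that is sufficiently close to ρ.

*Proof.* Let G_t be the event that, at time t, the interval [1,ℓ] contains all opinions of S and has no active wall inside it. Under ρ, the limiting configuration is ergodic, has one-site law ρ, and has no active walls. We can therefore fix ℓ such that lim P_ρ(G_t) > 0.

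Now start from any law ρ′ on S′. On G_t, let σ ≥ t be the first time that {0,1} or {ℓ,ℓ+1} is an active wall. No site of [1,ℓ] is updated during (t,σ].

Suppose σ < ∞. By symmetry, suppose that {0,1} is active, and put a = η_σ(0). With conditional probability c_ℓ > 0, the only arrows into [0,ℓ] during (σ,σ+1] are 0 → 1, …, ℓ−1 → ℓ, once each and in this order. The opinion a then spreads to the right until it meets an incompatible opinion. It meets one within [1,ℓ], because this interval contains all of S. Afterwards there is no active wall inside [0,ℓ]. So the updates in [1,ℓ] have decreased the number of active walls.

By (1) and Lemma 4,
$$P_{\rho'}(G_t,\ \sigma<\infty)\le C\ell\, c_\ell^{-1}t^{-1/2},$$
uniformly in ρ′. Fix t so large that the right side is less than P_ρ(G_t). Given the arrows, G_t depends on finitely many initial opinions, so P_{ρ′}(G_t) is continuous in ρ′. Hence P_{ρ′}(G_t, σ = ∞) > 0 for ρ′ near ρ. On this event [1,ℓ] contains a permanent wall. Thus μ(∞) > 0, and part (a) gives fixation. ∎

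Condition (P) fails exactly when the graph joining incompatible opinions is connected. In that case, order V as v₁, v₂, … so that each v_i with i ≥ 2 is incompatible with an earlier opinion. From the uniform law on {v₁,v₂} no update ever occurs, so the system fixates. Applying Lemma 5 repeatedly, with S = {v₁,…,v_i} and S′ = S ∪ {v_{i+1}}, gives a positive law for which the system fixates. Lemma 5 with S = S′ = V gives openness. ∎

## 4. Proof of Theorem 1(b)

Let p = 0.29 and h(q) = −q log q − (1−q) log(1−q). We have 2h(p) < 1.21 < 1.23 < log(1/p). Fix q ∈ (p,1/2) and δ > 0 such that
$$e^{2h(q)}p^{1-\delta}<1.$$

Consider the evolution on [1,n] up to a fixed time t, and condition on the arrows. Label each site by its ancestor. The evolution of the labels is determined by the answers to a sequence of questions of the form "is η₀(x) ∼ η₀(y)?". We first ask this for the n − 1 pairs of neighbours. Afterwards, whenever a label dies out between two other labels, we ask it for those two labels. There are at most n such later questions.

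The number of boundaries between distinct compatible labels never increases, and each later answer "no" decreases it. So if at most qn initial answers are "yes", then at most qn later answers are "no". Pad the later answers with "yes" to length n. This is injective, since no complete answer sequence is a proper prefix of another. The usual entropy bound on binomial sums now shows that at most e^{2nh(q)} answer sequences have at most qn initial answers "yes".

Fix an answer sequence in which j labels die. It determines these labels x₁,…,x_j, in order of death. It also determines the label y_i that overwrites the last site of x_i. The sequence can occur only if η₀(x_i) ∼ η₀(y_i) for all i. Since y_i ∉ {x₁,…,x_i}, we can integrate out η₀(x₁), η₀(x₂), … in this order. The sequence therefore has probability at most p^j.

By the law of large numbers, the probability of more than qn initial answers "yes" tends to 0. Hence
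$$P(\text{at most }\delta n\text{ labels survive})\le o(1)+\big(e^{2h(q)}p^{1-\delta}\big)^n\longrightarrow0 .$$

The labels on [1,n] and on ℤ agree between the first and last edges of [1,n] that have no arrows up to time t. Letting n → ∞, we find that in the infinite system a given edge separates distinct labels at time t with probability at least δ.

Lemma 4(a) applies equally to labels, with the induced compatibility relation. So the edge separates distinct compatible labels with probability at most Ct^{−1/2}. All other label boundaries are walls. Thus μ(∞) ≥ δ, and Theorem 2(a) completes the proof. ∎

## 5. Two estimates for arbitrary configurations

### Influence spreads diffusively

**Lemma 6.** Let B be a finite interval, s ≥ 0 and T ≥ 1. There is an event "B is a *screen* for [s,s+T]" with the following properties.

1. It is determined by the arrows in B during (s,s+T].
2. Its probability is at least 1 − C exp(−c·#B/√T).
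3. Consider two evolutions from time s, on intervals that contain B and have the same right endpoint, possibly +∞. Suppose they agree at time s on B and to its right. If B is a screen, they agree at time s+T to the right of B. The same holds with left and right exchanged.

*Proof.* Take s = 0. Call an edge *quiet* during a time interval if no arrow across it in that time is an update, in any evolution from time 0. By Lemma 4(a), an edge is quiet while it is outside ξ.

We first find quiet edges at a single time scale. By Lemma 4(b) and the Markov property, the probability that ξ visits a given edge during [u,(1+β)u] is at most Cu^{−1/2} times the expected range of a random walk in time βu. This is at most C(u^{−1/2} + √β). Fix β ∈ (0,1] and u_* ≥ 1 so that this bound is at most 1/4 for u ≥ u_*.

Take an interval of ⌈Λ√u⌉ sites with middle edge e. Start two free paths at time 0 from its quarter and three-quarter points. Call the interval *successful* if:

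- both paths stay strictly inside their halves of the interval until time (1+β)u, and
- no free path started between them visits e during [u,(1+β)u].

This event depends only on the arrows in the interval. For a large absolute constant Λ, it has probability at least 1/2. Free paths cannot cross, so on this event e is quiet during [u,(1+β)u].

Now put u_i = T(1+β)^{−i} and λ = #B/√T. We may assume λ ≥ 1. Let m be the largest i ≥ 0 with u_i ≥ u_*, or 0 if there is none. Then 1 ≤ u_m ≤ 2u_*. Choose disjoint subintervals B_m, …, B₀ of B, in this order from left to right, with
$$\#B_i=\lfloor c\,\#B\,(1+\beta)^{-i/4}\rfloor.$$

For i < m, the interval B_i contains at least cλ(1+β)^{i/4} − 1 disjoint intervals of the above kind with u = u_{i+1}. We require one of them to be successful. The interval B_m contains at least cλ(1+β)^{m/4} − 2 edges. We require one of them to have no arrow during (0,u_m]. These requirements fail with total probability at most
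$$\sum_{i\ge0}C\exp\big(-c\lambda(1+\beta)^{i/4}\big)\le Ce^{-c\lambda}.$$

When they hold, the successive periods (0,u_m], (u_m,u_{m−1}], …, (u₁,u₀] have quiet edges that lie successively further right. During each period, agreement to the right of its quiet edge is preserved. This proves the first statement in property 3. We define a screen by imposing both these requirements and their mirror images. ∎

Applying property 3 once on each side gives:

**(L)** Suppose I contains two disjoint screens for [s,s+T]. Take any evolution from time s on an interval containing I. At time s+T, strictly between the screens, it agrees with the evolution on I started from the restriction of its initial configuration.

### Removing a short interval of conflicting opinions

The *pieces* of a configuration in a finite interval U are the maximal subintervals of U on which it is constant. Given an integer R ≥ 1, the first R and the last R pieces are called *outer*.

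**Lemma 7.** Start an evolution on ℤ from a deterministic configuration. Let U be an interval of ℓ sites, with n pieces. Suppose every opinion outside U is compatible with the opinion of every outer piece. Then, except with probability at most C(ℓ/√T)^{3/2}, the following holds after time T.

(i) If n ≤ 2R, at most one piece has descendants.

(ii) If n > 2R, at least R pieces have no descendants.

The constant C does not depend on n or R.

*Proof.* Let M_i(t) be the number of descendants of the i-th piece, and put
$$Q_t=\sum_{i<j}M_i(t)M_j(t).$$
Quadratic potentials of this kind are used for well-mixed populations in [BGHK], where they are credited to Öztürk. A compatible edge between descendants of two different pieces contributes −2 to the drift of Q. Every other edge contributes 0. Hence EQ_t ≤ Q₀ ≤ ℓ².

An *end group* is an initial or final segment of the list of pieces that consists only of outer pieces. Let M(t) be its number of descendants. Then M jumps by +1 and −1 at equal rates. While M > 0, one boundary of these descendants faces a descendant of a site outside U. That boundary is compatible by hypothesis, so both rates are at least 1. Thus M is a simple random walk run at speed at least 1 until it hits 0, and
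$$P\big(M(t+T/2)>0\mid\text{the past at time }t\big)\le C\,M(t)/\sqrt T.\tag{2}$$

Below, Q and all numbers of descendants are evaluated at time T/2.

In case (i), let M = ΣM_i. Choose i such that a = Σ_{j<i} M_j and b = Σ_{j>i} M_j are both at most M/2. Then a² ≤ a(M − a) ≤ Q, and likewise b² ≤ Q. If two pieces have descendants at time T, one of these two end groups survives. By (2), this has conditional probability at most C√(Q/T). It also requires the event F that the end group of all pieces is alive at time T/2.

In case (ii), let a and b count the descendants of the first R and of the last R pieces. Failure requires both groups to survive until time T. By (2), this has conditional probability at most C min(a,b)/√T ≤ C√(Q/T). It also requires the event F that the first group is alive at time T/2.

In both cases P(F) ≤ Cℓ/√T, by (2). By the Cauchy–Schwarz inequality, the probability of failure is at most
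$$CT^{-1/2}E\big[\sqrt Q\,1_F\big]\le CT^{-1/2}\,\ell\,(\ell/\sqrt T)^{1/2}.\qquad∎$$

## 6. Proof of Theorem 1(a)

We use a multiscale argument with exponentially weighted bad regions, in the style of polymer expansions. Incompatible opinions meet at every scale, so we must show that the resulting defects are removed fast enough. When the length scale grows by a factor K, a box collects K times as many old defects. Lemma 7 will show that each of them disappears, or loses many walls, except with probability of order K^{−27/20}. Since 27/20 > 1, this gives a contraction.

### 6.1 Scales and defects

Let K ≥ 12 be a large multiple of 3. **The constants C and c do not depend on K.** Put
$$\gamma=K^{-3},\qquad\theta=\frac{\gamma}{2K},\qquad R=\lceil 2\theta^{-1}\log_2K\rceil,$$
$$L_k=K^k,\qquad T_k=K^{9/5}L_k^2,\qquad t_0=0,\qquad t_{k+1}=t_k+T_k .$$
We choose K first, and then choose ε₀ small in terms of K only.

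A *k-box* is a set [jL_k,(j+1)L_k) ∩ ℤ. A *k-interval* J is a finite union of consecutive k-boxes. We write:

- |J| for its number of k-boxes;
- J^{+r} for J enlarged by r k-boxes on each side;
- J° for J without its two end boxes.

**Sealed boxes.** Every 0-box is *sealed*. A (k+1)-box is sealed if its middle third is a screen for [t_k,t_{k+1}] and each of its outer thirds contains a sealed k-box. Whether a k-box is sealed depends only on the arrows in it up to time t_k.

Suppose I and I′ contain a sealed k-box and have the same right endpoint. Then η^I and η^{I′} agree at time t_k to the right of that box. This follows by induction on k: the sealed box in the left third gives agreement at the previous time, and the screen in the middle third propagates it. Together with the mirror statement, this gives
$$\eta_{t_k}=\eta^J_{t_k}\text{ on }J^\circ\quad\text{if the end boxes of the }k\text{-interval }J\text{ are sealed.}\tag{3}$$

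**Good boxes.** A k-box B is *good* if all three of the following hold:

- all boxes of B^{+5} are sealed;
- at time t_k, the opinions in B^{+4} are pairwise compatible;
- at time t_k, distinct walls inside B^{+4} are at distance at least γL_k.

Otherwise B is *bad*. By (3), the data in B^{+5} up to time t_k determine whether B is good and, if it is, its configuration at time t_k. At most 2/γ walls have an endpoint in a given good box. So a good box contains at most 3/γ opinions.

**Defects.** A *k-defect* is a maximal interval in the union of the sets B^{+5} over all bad k-boxes B. Boxes outside the defects are good, and so are the end boxes of a finite defect.

Call a k-interval J *admissible* if its end boxes are sealed and it is a union of sets B^{+5} with B bad. Every finite defect is admissible. Let N(J) be the number of walls inside J° at time t_k, and define
$$Y_k(J)=1\{J\text{ is admissible}\}\;2^{|J|+\theta N(J)}.$$
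By (3), Y_k(J) is determined by the data in J up to time t_k. Write
$$y_k(w)=EY_k(J)\ \text{ for }|J|=w,\qquad z_k=\sum_{w\ge1}y_k(w).$$

**Proposition 8.** If K is large enough and ε₀ is small enough in terms of K, then for every k all k-defects are almost surely finite and z_k ≤ K^{−3}.

For k = 0, a box is bad only if two of nine given sites are incompatible. This has probability at most 36ε₀. So each box lies outside all defects with positive probability, and by finite-range dependence all defects are finite.

In an admissible 0-interval of length w, a maximal disjoint family of sets B^{+5} with B bad has at least w/31 members. There are at most 2^w possible families, and Y₀ ≤ 4^w. Hence
$$z_0\le\sum_{w\ge1}8^w(36\varepsilon_0)^{w/31}\le K^{-3}$$
for small ε₀.

In Sections 6.2 and 6.3 we assume the proposition at level k and prove it at level k+1. We call k-boxes and k-intervals *small*, and those of level k+1 *big*. "Defect" means k-defect.

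### 6.2 Rare events

Call a small box B *remote* if B^{+2} meets no defect. A remote box is good. Remoteness is determined by the data in B^{+12} up to time t_k.

Let H be a big interval with |H| ≤ 30. An *accident in H* is any of the following events.

**(A1)** The middle third of some big box of H is not a screen for [t_k,t_{k+1}].

**(A2)** Two free paths start at time t_k, stay inside H, and at time t_{k+1} occupy distinct edges at distance less than γL_{k+1}.

**(A3)** At time t_k, an opinion in a remote small box of H is incompatible with an opinion in a good small box of H.

These events are determined by the data in H^{+1}.

For a small interval J, a *clash* of J in H is the following event: at time t_k, an opinion in a remote small box of H is incompatible with the opinion of an outer piece of J°.

**Lemma 9.** For K large and ε₀ small in terms of K, an accident in H has probability at most K^{−4}. Moreover, for every small interval J,
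$$E\big[Y_k(J);\ J\text{ is a defect, and there is an accident or a clash of }J\text{ in }H\big]\le K^{-4}\,EY_k(J).$$

*Proof.* The events (A1) and (A2) are independent of everything up to time t_k. Since L_{k+1}/√T_k = K^{1/10}, Lemmas 6 and 4(b) bound their total probability by
$$C\exp(-cK^{1/10})+C\gamma^2K^{3/10}\le\tfrac12K^{-4}.$$
(If γL_{k+1} ≤ 1, then (A2) is impossible.)

For a small box B and an opinion a, let E(B,a) be the event that the evolution η^{B^{+2}} has, at time t_k, at least γL_k sites incompatible with a. The number of such sites is a martingale with mean at most 5L_kε₀. Therefore
$$P(E(B,a))\le5\varepsilon_0/\gamma\qquad\text{for every }a\in V.\tag{4}$$
This event depends only on the data in B^{+2}. So (4) also holds conditionally on all other data, and a may be chosen as a function of those data.

If B is good and contains an opinion incompatible with a, then E(B,a) occurs. Indeed, the maximal constant interval through such a site either lies in B^{+1} or covers a whole neighbour of B. In both cases it has at least γL_k sites in B^{+1}. By (3), η and η^{B^{+2}} agree on B^{+1} at time t_k.

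For each small box B₁ ⊂ H, list the first ⌊3/γ⌋ distinct opinions that η^{B₁^{+2}} has on B₁ at time t_k. If B₁ is good, this list contains every opinion of η_{t_k} on B₁. These opinions are then compatible with all opinions in B₁^{+4}. So (A3) implies E(B,a) for some remote B ⊂ H and some a in the list of a box B₁ with B₁^{+2} ∩ B^{+2} = ∅.

Similarly, list the opinions of the outer pieces of η^J_{t_k} in J°. If J is a defect, a clash implies E(B,a) for some remote B ⊂ H and some a in this list.

If J is a defect, every remote B satisfies B^{+2} ∩ J = ∅. So for the second assertion we need only take the union of the events E(B,a) over boxes B with this property. Conditionally on the data in J up to time t_k, (4) bounds the probability of this union by
$$30K\,(90K/\gamma+2R)\cdot5\varepsilon_0/\gamma .$$
This is at most K^{−4}/2 for small ε₀. The same union bound without J gives the first assertion. ∎

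**Lemma 10.** Let D be a big box.

(a) Suppose D^{+5} ⊂ H, neither (A1) nor (A2) occurs in H, and every third of every big box of H contains a good small box. If the opinions in D^{+4} are pairwise compatible at time t_{k+1}, then D is good.

(b) If D is bad, then D^{+6} meets a defect or there is an accident in D^{+5}.

*Proof.* (a) Good small boxes are sealed, so all big boxes of H are sealed. By (L), at time t_{k+1} the process agrees on H° ⊃ D^{+4} with the evolution on H started from η_{t_k}. The walls inside D^{+4} are all active. By Lemma 4(a), they lie on free paths that stayed inside H. Since (A2) does not occur, they are at distance at least γL_{k+1} from each other.

(b) Suppose neither alternative holds, and put H = D^{+5}. All small boxes of H are remote, hence good. Since (A3) does not occur, the opinions in H are pairwise compatible at time t_k. By (L), only these opinions can appear in H° at time t_{k+1}. Now (a) shows that D is good. ∎

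### 6.3 The induction step

**Finiteness.** By Lemmas 9 and 10(b), a big box is bad with probability at most
$$K^{-4}+\sum_w(13K+w)\,2^{-w}y_k(w)\le CK^{-2}.$$
So for large K, each big box lies outside all (k+1)-defects with positive probability. By finite-range dependence, all (k+1)-defects are almost surely finite.

**A pointwise bound.** Fix a big interval I with |I| = W, and suppose it is admissible. Let J₁,…,J_r be the defects that meet I^{+3}.

Consider the bad big boxes D such that D^{+5} ⊂ I and D^{+6} meets no defect. Among them choose, by a fixed rule, a maximal family D₁,…,D_m for which the sets D_j^{+6} are disjoint. By Lemma 10(b), there is an accident in each D_j^{+5}.

Every big box of I is within 5 boxes of a bad box D with D^{+5} ⊂ I. It is therefore within 11 boxes of a big box that meets some J_i, or within 17 boxes of some D_j. Hence r + m ≥ 1 and
$$W\le\sum_{i=1}^r\Big(\frac{|J_i|}{K}+24\Big)+35m.\tag{5}$$

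The end boxes of I contain screens, and updates do not increase the number of walls. So by (L), N(I) is at most the number of walls inside I at time t_k. Each such wall lies inside some J_i° or has an endpoint in a good small box of I. Since θ·(2/γ)·K = 1,
$$\theta N(I)\le W+\theta\sum_iN(J_i).\tag{6}$$

Put A = 8^{35}. By (6), Y_{k+1}(I) ≤ 2^{−W} 8^W ∏_i 2^{θN(J_i)}. Using (5) and K ≥ 6, we get
$$Y_{k+1}(I)\le2^{-W}A^m\prod_{i=1}^r\Big(A\,2^{-|J_i|/2}\,Y_k(J_i)\Big).\tag{7}$$

We now bound z_{k+1} = Σ_W EY_{k+1}(I) by splitting into four cases.

**Case 1: r + m ≥ 2.** Consider the following deterministic collection of intervals with random weights.

- Each small interval J that meets I^{+3} has weight A·2^{−|J|/2}Y_k(J).
- For each big box D ⊂ I, the interval D^{+6} has weight A·1{there is an accident in D^{+5}}.

Each weight is determined by the data in its interval, so disjoint intervals have independent weights. The sum u of all expected weights satisfies
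$$u\le A\sum_w\big(K(W+6)+w\big)2^{-w/2}y_k(w)+AWK^{-4}\le CWK^{-2}.$$
The right side of (7) is 2^{−W} times the product of the weights of r + m disjoint intervals. So for large K this case contributes at most
$$\sum_W2^{-W}\sum_{j\ge2}\frac{u^j}{j!}\le\sum_W2^{-W}(CWK^{-2})^2e^{CWK^{-2}}\le CK^{-4}.$$

**Case 2: r = 0 and m = 1.** This contributes at most Σ_W 2^{−W}AWK^{−4} ≤ CK^{−4}.

**Case 3: r = 1, m = 0 and |J₁| > K/4.** This contributes at most
$$\sum_W2^{-W}A\sum_{w>K/4}\big(K(W+6)+w\big)2^{-w/2}y_k(w)\le CK\,2^{-K/16}z_k\le CK^{-4}.$$

**Case 4: r = 1, m = 0 and |J₁| ≤ K/4.** By (5), W ≤ 24. Since m = 0, the defect J₁ meets I^{+1}. Fix a small interval J that meets I^{+1} and has w = |J| ≤ K/4. We estimate the contribution of the event J₁ = J.

Put H = I^{+2}, a big interval, and U = J^{+2}, a small interval. Then U lies in H and contains neither of the two extreme small boxes of H. When J is the only defect meeting I^{+3}, every small box of H \ U is remote, and every small box of H \ J° is good.

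By (7) and Lemma 9, the outcomes with an accident or a clash of J in H contribute at most CK^{−4}2^{−w/2}y_k(w).

Let ζ be the evolution on ℤ started at time t_k from the configuration that equals η_{t_k} on H and continues the two end values of H outside H. Consider the event that J is the only defect meeting I^{+3} and that neither (A3) nor a clash of J occurs in H. This event is determined at time t_k. On it, the following hold.

- Every opinion of ζ_{t_k} outside U occurs in a remote box of H. In particular, these opinions are pairwise compatible.
- The opinion of each outer piece of U occurs in a good box of H or in an outer piece of J°. It is therefore compatible with every opinion outside U.

So, conditionally on the past at time t_k, Lemma 7 applies to ζ and U, with ℓ/√T_k = (w+4)K^{−9/10}. By (7), the outcomes where its conclusion fails contribute at most
$$Cw^{3/2}K^{-27/20}\,2^{-w/2}y_k(w).$$

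It remains to treat the outcomes with no accident and no clash, for which the conclusion of Lemma 7 holds. By (L), ζ and η then agree on H° ⊃ I at time t_{k+1}.

*Suppose U has at most 2R pieces.* At most one of them has descendants at time t_{k+1}, so all opinions of ζ are then pairwise compatible. Since w ≤ K/4, every third of every big box of H contains a good small box. By Lemma 10(a), every big box D with D^{+5} ⊂ I is good. This contradicts the admissibility of I, so these outcomes contribute nothing.

*Suppose U has more than 2R pieces.* Let ν be the number of walls of ζ_{t_k}. As in (6), θν ≤ 28 + θN(J). Cutting ℤ at these walls and at the two ends of U gives at most ν + 3 constant intervals. At least R of them have no descendants at time t_{k+1}. Hence N(I) ≤ ν + 2 − R. Since 2^{−θR} ≤ K^{−2},
$$Y_{k+1}(I)\le C\,2^{\theta N(J)-\theta R}\le CK^{-2}\,2^{-w}\,Y_k(J).$$

There are at most 24 values of W, and at most CK positions of J for each w. So Case 4 contributes at most
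$$CK\sum_w2^{-w/2}\big(K^{-4}+w^{3/2}K^{-27/20}+K^{-2}\big)y_k(w)\le CK^{-7/20}z_k .$$

Adding the four cases gives
$$z_{k+1}\le CK^{-4}+CK^{-7/20}K^{-3}\le K^{-3}$$
once K exceeds an absolute constant. The conditions imposed on K and ε₀ do not depend on k, V, ∼ or ρ. This proves Proposition 8. ∎

### 6.4 Conclusion

Count the walls at time t_k whose left endpoint lies in a given k-box B. If B is good, there are at most 2/γ of them. If B is bad, they all lie inside J°, where J is the defect containing B. Since θN ≤ 2^{θN},
$$L_k\,\mu(t_k)\le\frac2\gamma+\frac1\theta\sum_ww\,2^{-w}y_k(w)\le\frac2\gamma+\frac1\theta .$$
The function μ is nonincreasing, and t_{k+1} ≤ 2K²L_k². As K is now an absolute constant, this gives μ(t) ≤ C₀t^{−1/2}. By Theorem 2(a), the system fluctuates and clusters.

For the lower bound, apply Lemma 6 to the intervals [1,n] and [n+1,2n]. Except with probability Ce^{−cn/√t}, the opinions η_t(0) and η_t(2n+1) equal the corresponding opinions in the independent evolutions on (−∞,n] and [n+1,∞). Hence
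$$(2n+1)\,\mu(t)\ge P\big(\eta_t(0)\ne\eta_t(2n+1)\big)\ge1-\sum_a\rho(a)^2-Ce^{-cn/\sqrt t}.$$
Taking n to be a large multiple of √t, depending on ρ, gives μ(t) ≥ c(ρ)t^{−1/2}. This completes the proof of Theorem 1(a). ∎

## 7. What remains open

The constant ε₀ given by the proof is very small, and I have not computed it. The constant 0.29 cannot be raised above 1/2: the complete bipartite graph K_{n,n}, with τ = 1 and uniform ρ, satisfies (P) and has κ ≡ 1/2 + 1/(2n). The optimal constants are not determined here.

Some small cases with uniform ρ also remain open, such as the dodecahedron with τ = 3, raised in [LS1]. Condition (P) fails there by the same antipode argument as for the hypercube, so Theorem 2(c) gives fixation on a nonempty open set of densities.
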